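\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\rd}{{\rm d}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title{Lieb-Robinson Bounds for Anharmonic Lattice Systems\\[5pt]
from the Trotter Product Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Lieb-Robinson bound of Nachtergaele, Raz, Schlein, and Sims
for anharmonic lattice systems, under their hypotheses and with their constants.
It rests on one inequality for a Lipschitz seminorm and on the Trotter product formula.
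\end{abstract}

\section{Introduction}

A standard model of a vibrating crystal places a quantum oscillator at each site of a
lattice, joins neighboring oscillators by springs, and adds an anharmonic potential $V$
at every site. One expects a local disturbance of such a crystal to spread at a finite
speed. For quantum spin systems, the corresponding statement is the theorem of Lieb and
Robinson \cite{LR}: observables $A$ and $B$ localized in regions $X$ and $Y$ satisfy
\[
\| [\tau_t(A),B] \| \, \leq \, C_{A,B} \, e^{-\mu (d(X,Y) - v|t|)} ,
\]
where $\tau_t$ is the Heisenberg dynamics and the constants do not depend on the volume.
The velocity $v$ is proportional to the norm of the interaction, and a spring has infinite norm.

Nachtergaele, Raz, Schlein, and Sims \cite[Theorem 4.1]{NRSS} obtained a bound of this
type for oscillator lattices, with $A$ and $B$ Weyl operators. Their proof has two stages.
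The first solves the coupled harmonic system in Fourier space and proves decay of the
resulting kernels. The second interpolates between the harmonic and anharmonic dynamics,
removes one term with an auxiliary time-dependent propagator, and iterates an integral
inequality, using a convolution bound and an estimate of the remainder.

In Section~\ref{sec:main} we prove the same theorem without either stage. Conjugation by a
Weyl operator $W(f)$ is a translation in phase space, so the supremum of
$\|[W(f),A]\|/\|f\|$ is a Lipschitz constant of $A$. We take for $\|f\|$ an exponentially
weighted norm, and split the Hamiltonian into \emph{uncoupled} oscillators and a
multiplication operator, which contains both the springs and $V$. The oscillators rotate
each phase plane and leave the Lipschitz constant unchanged. The multiplication operator,
acting for a time $s$, increases it by a factor of at most $1+r|s|$, with $r$ independent of
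the volume. By the Trotter formula, the full dynamics increases it by a factor of at most
$e^{r|t|}$, and this is the Lieb-Robinson bound. Every commutator that we estimate is a
commutator of bounded operators. Section~\ref{sec:disc}, which is not needed for the proof,
comments on the velocity and on the harmonic case.

Several other treatments are available. The method of \cite{NRSS} was extended to more
general perturbations and to infinite volume in \cite{NSSSZ}. Cramer, Serafini, and Eisert
\cite{CSE} treat harmonic systems on graphs by matrix power series. Recently Kanda
\cite[Appendix A]{Kanda} handled the harmonic stage with weighted matrix norms, followed
again by the iteration of commutators. Classical lattices are studied in \cite{RaSi,KV}.
For quartic potentials, which lie outside the class considered here, see the
state-dependent bounds of \cite{LS}.

Closest in spirit to our argument is the work of Amour, L\'evy-Bruhl, and Nourrigat
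\cite{ALN} on oscillator chains. Assuming one more Fourier moment of the potential, they
prove exponential bounds in time for norms built from commutators with the position and
momentum operators. They do so by analyzing operator-valued differential systems on a scale
of Sobolev spaces. Our seminorm is a finite-difference relative of their norms, and with
the product formula it makes that analysis unnecessary for the present purpose.

The ingredients of our proof are known. The Fourier expansion (\ref{eq:D}) of the
increments of $V$ is taken from \cite[Section 4]{NRSS}, and the idea of separating the
on-site dynamics appears in \cite[Section 2]{NRSS}. Lipschitz seminorms defined by group
actions were studied by Rieffel \cite{Rie}, and phase space versions are used in quantum
optimal transport \cite{KR,CH}. That growth rates add under a product formula is a standard
observation in semigroup theory. What is new, to our knowledge, is their combination into
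a proof of the Lieb-Robinson bound.

\section{Lieb-Robinson Bounds for Weyl Operators}\label{sec:main}

Let $\Lambda = (-L,L]^\nu \cap \bZ^\nu$, with $L$ and $\nu$ positive integers. We regard
$\Lambda$ as a torus, with unit vectors $e_j$ and graph distance $d$. On $L^2(\bR^\Lambda)$,
with coordinates $q_x$ and momenta $p_x = -i\,\partial/\partial q_x$, consider
\begin{equation}\label{eq:H}
H \, = \, \sum_{x\in\Lambda} \Big( p_x^2 + \omega^2 q_x^2
+ \sum_{j=1}^\nu \lambda_j (q_x - q_{x+e_j})^2 + V(q_x) \Big) .
\end{equation}
The parameters $\omega,\lambda_1,\dots,\lambda_\nu$ are non-negative and not all zero. We set
\[
\lambda = \sum_{j=1}^\nu \lambda_j , \qquad c = (\omega^2+4\lambda)^{1/2} .
\]
As in \cite{NRSS}, the potential $V \in C^1(\bR)$ is real, $V' \in L^1(\bR)$, and
\begin{equation}\label{eq:kappa}
\kappa_V = \int \rd w \, |w| \, |\widehat{V'}(w)| < \infty ,
\qquad \text{where} \quad \widehat{V'}(w) = \int \frac{\rd q}{2\pi} \, V'(q) e^{-iwq} .
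\end{equation}
Then $V$ is bounded. Also $\widehat{V'}$ is bounded, hence integrable by (\ref{eq:kappa}),
and so\footnote{The normalization of $\widehat{V'}$ is printed as $(2\pi)^{-\nu}$ in the arXiv
version of \cite{NRSS}. The proof there uses (\ref{eq:inv}), which fixes it as in (\ref{eq:kappa}).}
\begin{equation}\label{eq:inv}
V'(q) = \int \rd w \, \widehat{V'}(w) e^{iwq} \qquad \text{for all } q \in \bR .
\end{equation}
The total potential in (\ref{eq:H}) is continuous and bounded below. Therefore $H$ is
essentially self-adjoint on $C_c^\infty(\bR^\Lambda)$ \cite[Theorem X.28]{RS}, and we write
$\tau_t(A) = e^{itH} A e^{-itH}$.

For $f = \xi + i\eta$ with $\xi,\eta \in \bR^\Lambda$, the Weyl operator
$W(f) = e^{i(\xi\cdot q + \eta \cdot p)}$ acts by
$(W(f)\psi)(q) = e^{i\xi\cdot(q+\eta/2)} \psi(q+\eta)$. This formula gives
$W(f)W(g) = e^{-i\,{\rm Im}\langle f,g\rangle} W(g)W(f)$, and hence
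\begin{equation}\label{eq:weyl}
\| [W(f),W(g)] \| \, \leq \, \sum_{x} |f_x| \, |g_x| .
\end{equation}
It also shows that, for any bounded function $\phi$ on $\bR^\Lambda$,
\begin{equation}\label{eq:shift}
\phi(q) \, W(f) \, = \, W(f) \, \phi(q-\eta) .
\end{equation}

Our estimate has two free parameters, a decay rate $a$ and an auxiliary frequency $b$.

\begin{theorem}\label{thm:main}
For $a,b>0$, let
\begin{equation}\label{eq:r}
M = |\omega^2 + 2\lambda - b^2| + 2\lambda e^{a}
\qquad \text{and} \qquad r = \frac{2M + \kappa_V}{b} .
\end{equation}
Then, for all $f,g : \Lambda \to \bC$ and all $t \in \bR$,
\begin{equation}\label{eq:main}
\big\| [ \tau_t(W(f)), W(g) ] \big\| \, \leq \, \max(b,b^{-1}) \, e^{r|t|}
\sum_{x,y \in \Lambda} |f_x| \, |g_y| \, e^{-a\, d(x,y)} .
\end{equation}
\end{theorem}

One choice of $a$ and $b$ yields \cite[Theorem 4.1]{NRSS}. To state it we use the notation
of that paper:
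\[
F_\mu(s) = \frac{e^{-\mu s}}{(1+s)^{\nu+1}} , \qquad
C_\nu = \sum_{z\in\Lambda} \frac{2^{\nu+1}}{(1+d(0,z))^{\nu+1}} , \qquad
v_h(\mu) = c \, \max\Big( \frac{2}{\mu}, \, e^{(\mu/2)+1} \Big) .
\]

\begin{corollary}\label{cor:NRSS}
Let $\mu \geq 1$ and $\epsilon>0$. If $f$ and $g$ are supported in $X \subset \Lambda$ and
$Y \subset \Lambda$, respectively, then for all $t\in\bR$
\begin{equation}\label{eq:NRSS}
\big\| [ \tau_t(W(f)), W(g) ] \big\| \, \leq \, C \, \|f\|_\infty \|g\|_\infty \,
e^{(\mu+\epsilon) v |t|} \sum_{x\in X, \, y \in Y} F_\mu(d(x,y)) ,
\end{equation}
where
\[
C = \big( 2 + c\, e^{(\mu+\epsilon)/2} + c^{-1} \big) \sup_{s\geq 0} \, (1+s)^{\nu+1} e^{-\epsilon s} ,
\qquad v = v_h(\mu+\epsilon) + \frac{C C_\nu \kappa_V}{\mu+\epsilon} .
\]
\end{corollary}

\begin{remark}
The constants in (\ref{eq:main}) do not depend on $L$. The supports of $f$ and $g$ may
overlap, $\omega=0$ is allowed, and $\kappa_V$ need not be small.
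\end{remark}

We deduce Theorem~\ref{thm:main} from two lemmas, one for each term in the decomposition
\begin{equation}\label{eq:split}
H = H_0 + U, \qquad H_0 = \sum_{x} (p_x^2 + b^2 q_x^2), \qquad
U = q\cdot Kq + \sum_x V(q_x) .
\end{equation}
Here $K$ is the real symmetric matrix given by
\begin{equation}\label{eq:K}
(K\eta)_x = (\omega^2 + 2\lambda - b^2)\, \eta_x - \sum_{j=1}^\nu \lambda_j (\eta_{x+e_j} + \eta_{x-e_j}) .
\end{equation}
Let $\rho : \Lambda \to (0,\infty)$ be a weight such that
\begin{equation}\label{eq:rho}
\rho_{x\pm e_j} \leq e^a \rho_x \qquad \text{for all } x \text{ and } j .
\end{equation}
For $f = \xi+i\eta$ and a bounded operator $A$, define
\begin{equation}\label{eq:Lip}
\|f\|_\rho = \sum_x \rho_x \, |\xi_x + i b\, \eta_x| , \qquad
\Lip(A) = \sup_{f \neq 0} \frac{\| [W(f),A] \|}{\|f\|_\rho} \, \in \, [0,\infty] .
\end{equation}

\begin{lemma}\label{lem:rot}
For all bounded $A$ and all $s\in\bR$, \ $\Lip(e^{isH_0} A e^{-isH_0}) = \Lip(A)$.
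\end{lemma}

\begin{lemma}\label{lem:pot}
For all bounded $A$ and all $s\in\bR$, \ $\Lip(e^{isU} A e^{-isU}) \leq (1+r|s|) \Lip(A)$.
\end{lemma}

These are proved in Sections~\ref{sec:rot} and \ref{sec:pot}. We combine them by means of the
Trotter product formula \cite[Theorem VIII.31]{RS}: if $H_1$ and $H_2$ are self-adjoint and
their sum is essentially self-adjoint on $D(H_1)\cap D(H_2)$, then
$(e^{-itH_1/n}e^{-itH_2/n})^n$ converges strongly to $e^{-it(H_1+H_2)}$. The formula applies
to (\ref{eq:split}) because $D(H_0)\cap D(U)$ contains $C_c^\infty(\bR^\Lambda)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $g \neq 0$. The weight
\[
\rho_x = \sum_y |g_y| \, e^{-a\,d(x,y)}
\]
satisfies (\ref{eq:rho}) by the triangle inequality. Since $|g_x| \leq \rho_x$, the bound
(\ref{eq:weyl}) gives $\Lip(W(g)) \leq \max(1,b^{-1})$. Let $S_n = (e^{itH_0/n} e^{itU/n})^n$.
Applying each lemma $n$ times, and using $(1+r|t|/n)^n \leq e^{r|t|}$, we get
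\[
\big\| [W(f), S_n^* W(g) S_n] \big\| \, \leq \, \max(1,b^{-1}) \, e^{r|t|} \, \|f\|_\rho .
\]
As $S_n \to e^{itH}$ strongly, these commutators converge weakly to $[W(f),\tau_{-t}(W(g))]$,
which therefore obeys the same bound. Its norm equals the left side of (\ref{eq:main}).
Finally, $\|f\|_\rho \leq \max(1,b) \sum_x \rho_x |f_x|$, and (\ref{eq:main}) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:NRSS}]
Take $a = \mu+\epsilon$ and $b = c\,e^{a/2}$. Since $c^2/2 \leq \omega^2+2\lambda \leq b^2$ and
$4\lambda e^a \leq b^2$,
\[
2M \, \leq \, 3b^2 - c^2 \, = \, (3-e^{-a})\, b^2 \, \leq \, e\,a\,b^2 .
\]
The last step holds for $a \geq 1$, because $ea+e^{-a}$ is increasing there and $e+e^{-1}>3$. Thus
\begin{equation}\label{eq:compare}
r \, \leq \, a\, v_h(a) + c^{-1}\kappa_V
\qquad \text{and} \qquad \max(b,b^{-1}) \, \leq \, c\,e^{a/2} + c^{-1} .
\end{equation}
As $C \geq c^{-1}$ and $C_\nu \geq 1$, we have $r \leq av$. Now insert
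$e^{-as} = (1+s)^{\nu+1}e^{-\epsilon s} F_\mu(s)$, with $s = d(x,y)$, into (\ref{eq:main}).
\end{proof}

\subsection{Uncoupled Oscillators. Proof of Lemma~\ref{lem:rot}}\label{sec:rot}

At each site we have the elementary solution of a single harmonic oscillator,
\[
e^{isH_0} q_x e^{-isH_0} = q_x \cos 2bs + b^{-1} p_x \sin 2bs , \qquad
e^{isH_0} p_x e^{-isH_0} = p_x \cos 2bs - b\, q_x \sin 2bs .
\]
These identities hold on the Schwartz space, which is invariant under $e^{isH_0}$ and is a
core for every $\xi\cdot q + \eta\cdot p$. Hence $e^{-isH_0} W(f) e^{isH_0} = W(f')$, where
$f' = \xi'+i\eta'$ is determined by
\[
\xi'_x + ib\,\eta'_x \, = \, e^{-2ibs} (\xi_x + ib\,\eta_x) .
\]
The map $f \mapsto f'$ is a bijection that preserves $\|\cdot\|_\rho$, and
$\|[W(f), e^{isH_0} A e^{-isH_0}]\| = \|[W(f'),A]\|$. This proves the lemma. \qed

\subsection{Springs and Anharmonic Terms. Proof of Lemma~\ref{lem:pot}}\label{sec:pot}

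We may assume $\Lip(A)<\infty$. Fix $f = \xi+i\eta$. Then
\[
U(q) - U(q-\eta) = 2K\eta\cdot q - \eta\cdot K\eta + D , \qquad
D = \sum_x \big( V(q_x) - V(q_x-\eta_x) \big) ,
\]
and $D$ is bounded and self-adjoint. By (\ref{eq:shift}),
\[
e^{-isU} \, W(f) \, e^{isU} \, = \, e^{-is\,\eta\cdot K\eta} \; W(f) \, W(2sK\eta) \, e^{isD} .
\]
We take the commutator of both sides with $A$ and use the Leibniz rule. All factors are unitary,
and $[e^{isD},A] = i\int_0^s \rd\sigma \, e^{i\sigma D} [D,A] e^{i(s-\sigma)D}$. Therefore
\begin{equation}\label{eq:three}
\big\| [W(f), e^{isU} A e^{-isU}] \big\| \, \leq \,
\big( \|f\|_\rho + 2|s| \, \|K\eta\|_\rho \big) \Lip(A) + |s| \, \|[D,A]\| .
\end{equation}
On real functions the norm is $\|\eta\|_\rho = \sum_x \rho_x|\eta_x|$, so (\ref{eq:K}) and
(\ref{eq:rho}) give $\|K\eta\|_\rho \leq M \|\eta\|_\rho$. For the last term, we integrate
(\ref{eq:inv}) and obtain, in the weak sense,
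\begin{equation}\label{eq:D}
D \, = \, \sum_x \int \rd w \, \widehat{V'}(w) \, \frac{1-e^{-iw\eta_x}}{iw} \, W(w\delta_x) ,
\end{equation}
where $W(w\delta_x) = e^{iwq_x}$. The fraction has modulus at most $|\eta_x|$, and
$\|w\delta_x\|_\rho = |w|\rho_x$. It follows that
\[
\|[D,A]\| \, \leq \, \kappa_V \, \|\eta\|_\rho \Lip(A) .
\]
Since $\|\eta\|_\rho \leq \|f\|_\rho / b$, the right side of (\ref{eq:three}) is at most
$(1+r|s|) \, \|f\|_\rho \Lip(A)$. \qed

\section{Discussion}\label{sec:disc}

\subsection{The Velocity}

The value of $b$ used for Corollary~\ref{cor:NRSS} was chosen to match the constants of
\cite{NRSS}, and other values can do better. Put $J = 4\lambda e^a + \kappa_V$ and take
$b^2 = \omega^2 + 2\lambda + J/2$. Theorem~\ref{thm:main} then gives the velocity
\[
\frac{r}{a} \, = \, \frac{2J}{a \, (\omega^2 + 2\lambda + J/2)^{1/2}} .
\]
This is of order $\kappa_V^{1/2}$ for large $\kappa_V$, in line with the scaling found for
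chains in \cite{ALN}, and of order $\omega^{-1}$ for large $\omega$. The velocity in
(\ref{eq:NRSS}) grows linearly in each of these limits.

\subsection{The Harmonic Case}

For $V=0$, \cite[Theorem 3.1]{NRSS} states that, for every $\mu>0$,
\begin{equation}\label{eq:harm}
\big\| [ \tau_t(W(f)), W(g) ] \big\| \, \leq \, (2 + c\,e^{\mu/2} + c^{-1}) \,
\|f\|_\infty \|g\|_\infty \sum_{x\in X,\,y\in Y} e^{-\mu(d(x,y) - v_h(\mu)|t|)} .
\end{equation}
We have not used this bound. For $\mu \geq 1$ it follows from Theorem~\ref{thm:main} and
(\ref{eq:compare}), with $a=\mu$. For $\mu<1$, Theorem~\ref{thm:main} gives a bound of the
same form with other constants. For completeness, we recall how the constants in
(\ref{eq:harm}) are obtained in that range, by the power series argument of \cite{NRSS,CSE}.

The matrix $h = K+b^2$ of the harmonic potential satisfies $0 \leq h \leq c^2$. Solving the
linear equations of motion gives $\tau_t(W(f)) = W(G_0 f - G_1\eta + iG_{-1}\xi)$, where
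\[
G_0 = \cos(2t\sqrt{h}) , \qquad G_{\pm 1} = h^{\pm 1/2} \sin(2t\sqrt{h})
\]
are defined by their power series in $h$. Fix $x$ and $y$, and let $d = d(x,y)$. The entry
$h^n(x,y)$ vanishes for $n<d$, so $|h^n(x,y)| \leq (ec)^{2n} e^{-2d}$ for all $n$. Summing the
series, and also using $\|G_0\| \leq 1$ and $\|G_1\| \leq c$, we find
\[
|G_0(x,y)| \leq \min\big(1, e^{-2(d-ec|t|)}\big) , \qquad
|G_1(x,y)| \leq c \, \min\big(1, e^{1-2(d-ec|t|)}\big) .
\]
Let $E = e^{-\mu(d - v_h(\mu)|t|)}$. Since $\min(1,z) \leq z^{\mu/2}$ and $ec \leq v_h(\mu)$,
these two entries are bounded by $E$ and $c\,e^{\mu/2}E$, respectively. Moreover $G_{-1}$ is
the integral of $2G_0$ over $[0,t]$, and $\mu v_h(\mu) \geq 2c$, so $|G_{-1}(x,y)| \leq c^{-1}E$.
Together with (\ref{eq:weyl}), the three bounds give (\ref{eq:harm}).

\end{document}
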